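\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[2]{\left|#1\right|_{#2}}
\newcommand{\DA}{\mathrm D(A)}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\clL}{\mathcal L}
\newcommand{\clN}{\mathcal N}
\newcommand{\clZ}{\mathcal Z}
\newcommand{\clW}{\mathcal W}
\newcommand{\fkG}{\mathfrak G}
\newcommand{\Inj}{\overline{\mathfrak I}}
\newcommand{\Arc}{A_{\mathrm{rc}}}
\newcommand{\Crc}{C_{\mathrm{rc}}}
\newcommand{\yr}{y_{\mathtt r}}
\newcommand{\ye}{y_{\mathtt e}}
\newcommand{\ex}{\mathrm e}
\newcommand{\ddt}{\tfrac{\mathrm d}{\mathrm dt}}

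\begin{document}
\title[A short convergence proof for observers with point measurements]
{A short proof of convergence for parabolic observers with point measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\sc MSC2020}: 93C20, 93B53, 35K58.}

\begin{abstract}
Rodrigues and Seifu showed that a Luenberger observer with finitely many sensors recovers the state of a nonautonomous semilinear parabolic equation semiglobally, with any prescribed exponential rate and any prescribed transient bound larger than one. We give an elementary one-page proof, with explicit thresholds for the sensors and for the gain. It rests on one sublinear bound for the nonlinearity, after which the linear Gronwall inequality suffices. For the Kuramoto--Sivashinsky equation, any sufficiently dense set of measurement points works, with a gain that does not depend on the set. One hypothesis is taken in the form in which the original proof uses it; an example shows that the theorem is false under its literal wording.
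\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
This note is about estimating the state of a semilinear parabolic equation from finitely many measurements. The model case is the Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
\tfrac{\partial}{\partial t}\yr+\nu_2\Delta^2\yr+\nu_1\Delta\yr+\tfrac{\nu_0}2|\nabla\yr|^2=f,
\qquad w=\clZ_S\yr\coloneqq\bigl(\yr(t,x^{S,j})\bigr)_{1\le j\le S_\sigma},
\end{equation}
on a rectangular torus~$\Omega$ of dimension~$d\le3$, with~$\nu_0,\nu_1,\nu_2>0$. Of the reference state~$\yr$ we see only the output~$w$. Rodrigues and Seifu~\cite{RS} estimate~$\yr$ by the solution~$\ye$ of
\begin{equation}\label{KS-obs}
\tfrac{\partial}{\partial t}\ye+\nu_2\Delta^2\ye+\nu_1\Delta\ye+\tfrac{\nu_0}2|\nabla\ye|^2
=f-\lambda A^{-1}\clZ_S^*\Lambda(\clZ_S\ye-w).
\end{equation}
Here~$A=\nu_2(1-\Delta)^2$, the number~$\lambda>0$ is the gain, and~$\Lambda$ is a matrix such that the least eigenvalue of~$\Lambda+\Lambda^\top$ is~$1$. The error~$z=\ye-\yr$ is measured in~$V=W^{2,2}(\Omega)$, with the norm~$\norm{v}{V}=\nu_2^{1/2}\norm{(1-\Delta)v}{L^2}$. The aim is the estimate
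\begin{equation}\label{goal}
\norm{z(t)}{V}\le\varrho\,\ex^{-\mu(t-s)}\norm{z(s)}{V},\qquad t\ge s\ge0.
\end{equation}
Let~$h_S\coloneqq\max_{x\in\Omega}\min_j\operatorname{dist}(x,x^{S,j})$ be the largest distance from a point to the set of sensors.

\begin{mainresult}
Suppose that the zero-mean part of~$\yr$ obeys the bounds in Assumption~\ref{A:y}. Given~$R>0$, $\varrho>1$, and~$\mu>0$, there are~$h_*>0$ and~$\lambda_*>0$ such that, if~$h_S\le h_*$, $\lambda\ge\lambda_*$, and~$\norm{z(0)}{V}\le R$, then the error exists for all~$t\ge0$, is unique, and satisfies~\eqref{goal}.
\end{mainresult}

This contains the Main Result of~\cite{RS}, where the points are specially placed and~$\lambda_*$ depends on~$S$. As in that paper, the substance lies in an abstract statement, \cite[Thm.~3.1]{RS}, which is Theorem~\ref{T:main} below. Our purpose is to prove that theorem simply.

\subsection{The idea of the proof}
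The argument in~\cite{RS} rests on seven lemmas, five of which are imported from~\cite{R20,R21}. Repeated use of the Young inequality leads there to a nonlinear differential inequality for~$\norm{z}{V}^2$, whose time-dependent coefficient is large and is bounded only in a local~$L^r$ sense, with~$r>1$. To reach a transient bound close to~$1$, one then needs a stability theory for the associated linear and nonlinear scalar equations.

We first restrict attention to the times at which~$\norm{z}{V}\le\varrho R$. Then only two quantities can be large: the quotient~$\norm{z}{\DA}/\norm{z}{V}$, and the norm~$\norm{y}{\DA}$ of the relevant component~$y$ of the reference state. We treat them as one variable~$m$, their maximum. For large~$m$ the nonlinear term is at most~$Km^\theta\norm{z}{V}$ with~$\theta<1$, so its square is at most~$\varepsilon m^2\norm{z}{V}^2$, with~$\varepsilon$ as small as we please. The differential inequality is now \emph{linear}, and its time-dependent coefficient~$\varepsilon\norm{y}{\DA}^2$ is \emph{small} on average. Integrating it gives the rate and the transient bound, and also shows that~$z$ never leaves the ball.

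\subsection{Motivation and literature}
The closest earlier works are~\cite{RS} and the paper~\cite{R21} on average measurements. From them we take the setting and the plan of testing the error equation with~$Az$. A similar plan is followed in~\cite{KRW} for the stabilization of the zero state, where no reference trajectory enters the estimates. Lemma~\ref{L:sens} below is a version of~\cite[Lem.~3.4]{RS}, which we prove by the triangle inequality. Estimates of this type are familiar from the theory of determining functionals and their completeness defect~\cite[Ch.~5]{Chu}. The use of H\"older continuity to control a function by its nodal values, as in Section~\ref{S:KS}, goes back to Foias and Temam~\cite{FT}.

Exit-time arguments are classical, and Gronwall estimates with a coefficient controlled on time windows are standard in data assimilation~\cite{AOT}. A recent abstract treatment by energy and Gronwall estimates is~\cite{DHPZ}. It assumes an additional a priori bound ensuring global existence and does not prescribe the transient bound, so it does not give Theorem~\ref{T:main}, where the free dynamics may blow up. Our contribution to the proof is Lemma~\ref{L:N}, which lets these standard tools replace all of~\cite[Lems.~3.5, 3.6, 3.8--3.10]{RS}. No result of the works just mentioned is used below.

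\subsection{Abstract formulation}
Systems~\eqref{KS} and~\eqref{KS-obs} are instances of
\begin{align}
&\dot y_{\mathtt r}+A\yr+\Arc\yr+\clN(t,\yr)=f,\qquad w=\clZ_S\yr,\label{sys-y}\\
&\dot y_{\mathtt e}+A\ye+\Arc\ye+\clN(t,\ye)=f-\lambda A^{-1}\Inj_S(\clZ_S\ye-w).\label{sys-ye}
\end{align}
Subtracting, we obtain for~$z=\ye-\yr$ the system
\begin{equation}\label{sys-z}
\dot z+Az+F(t,z)=-\lambda A^{-1}\Inj_S\clZ_Sz,\qquad z(0)=z_0,
\end{equation}
where~$F(t,v)\coloneqq\Arc(t)v+\clN(t,\yr(t)+v)-\clN(t,\yr(t))$.

\subsection{Contents and notation}
Section~\ref{S:ass} lists the hypotheses, Section~\ref{S:stab} proves the abstract theorem, and Section~\ref{S:KS} deduces the Main Result. Section~\ref{S:final} has some comments, and the Appendix contains the example announced in the abstract.

The norm of a space~$X$ is~$\norm{\cdot}{X}$, and the Euclidean norm has no subscript. We write~$X'$ for the dual of~$X$, $\clL(X,Y)$ for the bounded linear operators from~$X$ to~$Y$, and~$\bbN_+$ for the positive integers.

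%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Assumptions}\label{S:ass}
The hypotheses are those of~\cite[Sect.~2]{RS}, with the same numbering and without a few requirements that we do not need. For Assumption~\ref{A:N}, see Remark~\ref{R:reading}. Let~$V\subset H=H'$ be real separable Hilbert spaces.

\begin{assumption}\label{A:A}
The operator~$A\in\clL(V,V')$ is symmetric, and~$(u,v)_V\coloneqq\langle Au,v\rangle_{V',V}$ is a complete scalar product on~$V$.
\end{assumption}

\begin{assumption}\label{A:emb}
The space~$V$ is densely, continuously, and compactly embedded in~$H$.
\end{assumption}

Thus~$H$ has an orthonormal basis of eigenvectors of~$A$, with least eigenvalue~$\alpha_1>0$. On the domain~$\DA$ we use the norm~$\norm{v}{\DA}\coloneqq\norm{Av}{H}$, so that~$\norm{v}{\DA}^2\ge\alpha_1\norm{v}{V}^2$.

\begin{assumption}\label{A:rc}
The operator~$\Arc$ belongs to~$L^\infty((0,\infty),\clL(V,H))$, with norm~$\Crc$.
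\end{assumption}

Fix a closed subspace~$\fkG\subseteq\DA$, and let~$P$ be the orthogonal projection of~$\DA$ onto~$\fkG$.

\begin{assumption}\label{A:y}
There are~$C_y\ge0$ and~$\tau_y>0$ such that~$y\coloneqq P\yr$ satisfies
\[
\norm{y(s)}{V}\le C_y\quad\text{and}\quad\int_s^{s+\tau_y}\norm{y(t)}{\DA}^2\,\mathrm dt\le C_y^2,\qquad\text{for almost all }s\ge0.
\]
\end{assumption}

\begin{assumption}\label{A:N}
The maps~$\clN(t,\cdot)\colon\DA\to H$ are continuous, and~$\clN(t,v)=\clN(t,Pv)$. There are~$C_\clN\ge0$, $n\in\bbN_+$, and nonnegative exponents with~$\zeta_{2j}+\delta_{2j}<1\le\delta_{1j}+\delta_{2j}$, such that
\begin{equation}\label{N}
\norm{\clN(t,y_1)-\clN(t,y_2)}{H}\le C_\clN\sum_{j=1}^n\sum_{k=1}^2
\norm{y_k}{V}^{\zeta_{1j}}\norm{y_k}{\DA}^{\zeta_{2j}}
\norm{y_1-y_2}{V}^{\delta_{1j}}\norm{y_1-y_2}{\DA}^{\delta_{2j}}
\end{equation}
for all~$t>0$ and all~$(y_1,y_2)\in\DA\times\fkG$.
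\end{assumption}

\begin{assumption}\label{A:sens}
For each~$S\in\bbN_+$ we have~$\clZ_S\in\clL(\DA,\bbR^{S_\sigma})$ and~$\DA=\widetilde\clW_S\oplus\ker\clZ_S$, for a given subspace~$\widetilde\clW_S$ of finite dimension~$S_\sigma$.
\end{assumption}

\begin{assumption}\label{A:beta}
The numbers~$\beta_S\coloneqq\inf\bigl\{\norm{v}{\DA}^2/\norm{v}{V}^2\mid0\ne v\in\ker\clZ_S\bigr\}$ tend to~$+\infty$ with~$S$.
\end{assumption}

\begin{assumption}\label{A:inj}
We have~$\Inj_S\in\clL(\bbR^{S_\sigma},\DA')$, and~$(A^{-1}\Inj_S\clZ_Sv,Av)_H\ge\frac12|\clZ_Sv|^2$ for all~$v\in\DA$.
\end{assumption}

Since~$\clN(t,v)$ depends only on~$Pv$, we may replace~$\yr$ by~$y$ in the definition of~$F$.

\begin{remark}\label{R:reading}
In~\cite{RS}, inequality~\eqref{N} is printed for pairs in~$\fkG\times\fkG$. However, in~\cite[Sect.~3.2]{RS} the resulting estimate is applied to~$(y_1,y_2)=(y+z,y)$, where the error~$z$ need not lie in~$\fkG$. We have stated what that proof uses.

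The two versions are equivalent if~$\norm{Pv}{V}\le C\norm{v}{V}$ for all~$v\in\DA$. Indeed, the printed version applied to~$(Py_1,Py_2)$ then gives~\eqref{N} on all of~$\DA\times\DA$, with a larger~$C_\clN$. This covers the case~$\fkG=\DA$ of~\cite{R21}, and the zero-mean subspace used in the examples of~\cite{RS}; in both, $C=1$. For an arbitrary~$\fkG$ the distinction cannot be avoided: with the printed version alone the theorem is false, as shown in the Appendix.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential stability of the error dynamics}\label{S:stab}
A \emph{solution} of~\eqref{sys-z} on~$[0,T)$, $0<T\le+\infty$, means a strong solution, that is, one with~$z\in L^2_{\mathrm{loc}}([0,T),\DA)$ and~$\dot z\in L^2_{\mathrm{loc}}([0,T),H)$. Any function with this regularity is continuous with values in~$V$, and~$\norm{z}{V}^2$ is locally absolutely continuous with derivative~$2(\dot z,Az)_H$; see~\cite[Ch.~III, Lem.~1.2]{Tem}.

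Let~$\Pi_S$ be the projection onto~$\widetilde\clW_S$ along~$\ker\clZ_S$. As in~\cite{RS}, let~$C_S^P$ be the least constant such that
\[
\norm{\Pi_Sv}{\DA}\le C_S^P|\clZ_Sv|,\qquad v\in\DA.
\]
It is finite, because~$\clZ_Sv=\clZ_S\Pi_Sv$ and~$\clZ_S$ is injective on the finite-dimensional space~$\widetilde\clW_S$. The exponents in~\eqref{N} will matter only through
\[
\theta\coloneqq\max_j(\zeta_{2j}+\delta_{2j})<1\qquad\text{and}\qquad
p\coloneqq\max_j(\zeta_{1j}+\zeta_{2j}+\delta_{1j}+\delta_{2j})-1\ge0.
\]

\begin{theorem}\label{T:main}
Under Assumptions~\ref{A:A}--\ref{A:inj}, let~$R>0$, $\varrho>1$, and~$\mu>0$. Set
\begin{gather}
M\coloneqq1+C_y+\varrho R,\qquad\varepsilon\coloneqq\Bigl(2+\tfrac{C_y^2}{2\log\varrho}\Bigr)^{-1},\label{Meps}\\
K\coloneqq\Crc+2nC_\clN M^p,\qquad L\coloneqq\bigl(1+K^2/\varepsilon\bigr)^{\frac1{2-2\theta}},\label{KL}
\end{gather}
and~$\xi\coloneqq2\mu+L^2+C_y^2/\tau_y$. Let~$S_*$ be the least positive integer such that~$\beta_S\ge4\xi$ for all~$S\ge S_*$, and let~$\lambda_*(S)\coloneqq8\xi\alpha_1^{-1}(C_S^P)^2$.

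If~$S\ge S_*$, $\lambda\ge\lambda_*(S)$, and~$\norm{z_0}{V}\le R$, then every solution of~\eqref{sys-z} on~$[0,T)$ satisfies
\begin{equation}\label{decay}
\norm{z(t)}{V}\le\varrho\,\ex^{-\mu(t-s)}\norm{z(s)}{V},\qquad0\le s\le t<T.
\end{equation}
\end{theorem}

\begin{remark}
The statement in~\cite{RS} adds that~$S_*$ can be taken as an increasing function of a certain tuple~$a$, and~$\lambda_*(S)$ as an increasing function of~$(a,C_S^P)$, the data~$A$, $(\beta_S)$, $n$, $C_\clN$, and~$\theta$ being fixed. Among the entries of~$a$ are
\[
R,\quad\mu,\quad\varrho,\quad\tfrac1{\varrho^{1/2}-1},\quad\tfrac1{\tau_y},\quad\tfrac{2p}{1-\theta},\quad\Crc,\quad C_y.
\]
Since~$\frac1{\log\varrho}\le1+\frac1{\varrho^{1/2}-1}$ and~$p\le\frac{2p}{1-\theta}$, our~$\xi$ is bounded by an increasing function of these entries. So that assertion is included in Theorem~\ref{T:main}.
\end{remark}

\subsection{Auxiliary results}
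We need one inequality for the sensors and one for the nonlinearity.

\begin{lemma}\label{L:sens}
If~$\beta_S\ge4\xi>0$ and~$\lambda\ge8\xi\alpha_1^{-1}(C_S^P)^2$, then
\begin{equation}\label{coer}
\xi\norm{v}{V}^2\le\tfrac12\norm{v}{\DA}^2+\lambda|\clZ_Sv|^2,\qquad v\in\DA.
\end{equation}
\end{lemma}

\begin{proof}
Since~$v-\Pi_Sv\in\ker\clZ_S$ and~$\beta_S\ge\alpha_1$,
\[
\norm{v}{V}\le\beta_S^{-\frac12}\norm{v-\Pi_Sv}{\DA}+\alpha_1^{-\frac12}\norm{\Pi_Sv}{\DA}
\le\beta_S^{-\frac12}\norm{v}{\DA}+2\alpha_1^{-\frac12}C_S^P|\clZ_Sv|.
\]
Hence~$\norm{v}{V}^2\le2\beta_S^{-1}\norm{v}{\DA}^2+8\alpha_1^{-1}(C_S^P)^2|\clZ_Sv|^2$. Multiply by~$\xi$.
\end{proof}

\begin{lemma}\label{L:N}
For any~$M\ge1$ and~$\varepsilon>0$, define~$K$ and~$L$ by~\eqref{KL}. Then, for almost all~$t>0$ and all~$(u,v)\in\fkG\times\DA$ with~$1+\norm{u}{V}+\norm{v}{V}\le M$,
\begin{equation}\label{sub}
\norm{\Arc(t)v+\clN(t,u+v)-\clN(t,u)}{H}^2
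\le\varepsilon\norm{v}{\DA}^2+\varepsilon\bigl(L^2+\norm{u}{\DA}^2\bigr)\norm{v}{V}^2.
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that~$v\ne0$. Put
\[
m\coloneqq\max\bigl\{L,\ \norm{u}{\DA},\ \norm{v}{\DA}/\norm{v}{V}\bigr\}\ge1.
\]
Both~$u$ and~$u+v$ have~$V$-norm at most~$M$ and~$\DA$-norm at most~$m(1+\norm{v}{V})\le Mm$. Moreover, since~$\delta_{1j}+\delta_{2j}\ge1$,
\[
\norm{v}{V}^{\delta_{1j}}\norm{v}{\DA}^{\delta_{2j}}\le M^{\delta_{1j}+\delta_{2j}-1}m^{\delta_{2j}}\norm{v}{V}.
\]
So, for~$(y_1,y_2)=(u+v,u)$, each of the~$2n$ summands in~\eqref{N} is at most~$M^pm^\theta\norm{v}{V}$. The left-hand side of~\eqref{sub} is therefore at most~$K^2m^{2\theta}\norm{v}{V}^2$. As~$K^2\le\varepsilon L^{2-2\theta}\le\varepsilon m^{2-2\theta}$, this is at most~$\varepsilon m^2\norm{v}{V}^2$, which is one of the three terms on the right-hand side of~\eqref{sub}.
\end{proof}

\subsection{Proof of the main Theorem~\ref{T:main}}\label{sS:proof}
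Test~\eqref{sys-z} with~$2Az$. By Assumption~\ref{A:inj} and the inequality~$2|(F,Az)_H|\le\norm{F}{H}^2+\norm{z}{\DA}^2$,
\begin{equation}\label{energy}
\ddt\norm{z}{V}^2\le-\norm{z}{\DA}^2-\lambda|\clZ_Sz|^2+\norm{F(t,z)}{H}^2.
\end{equation}
Let~$T_1>0$ be the first time at which~$\norm{z}{V}=\varrho R$, and let~$T_1\coloneqq T$ if there is no such time. Almost everywhere on~$(0,T_1)$, Lemma~\ref{L:N} applies to~$(u,v)=(y,z)$, with~$M$ and~$\varepsilon\le\frac12$ as in~\eqref{Meps}. Using it, and then~\eqref{coer} and the definition of~$\xi$, we find
\begin{align}
\ddt\norm{z}{V}^2&\le-\tfrac12\norm{z}{\DA}^2-\lambda|\clZ_Sz|^2+\varepsilon\bigl(L^2+\norm{y}{\DA}^2\bigr)\norm{z}{V}^2\label{diss}\\
&\le\Bigl(-2\mu+\varepsilon\bigl(\norm{y}{\DA}^2-C_y^2/\tau_y\bigr)\Bigr)\norm{z}{V}^2.\label{linear}
\end{align}
An interval~$(s,t)$ is covered by at most~$1+(t-s)/\tau_y$ intervals of length~$\tau_y$. Hence Assumption~\ref{A:y} and~\eqref{Meps} give
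\[
\varepsilon\int_s^t\bigl(\norm{y(r)}{\DA}^2-C_y^2/\tau_y\bigr)\,\mathrm dr\le\varepsilon C_y^2\le2\log\varrho.
\]
The Gronwall inequality applied to~\eqref{linear} now yields~\eqref{decay} for~$0\le s\le t<T_1$. If~$T_1<T$, then by continuity~$\varrho R=\norm{z(T_1)}{V}\le\varrho\,\ex^{-\mu T_1}R$, which is absurd. Thus~$T_1=T$.\qed

\subsection{On the existence and uniqueness of solutions}\label{sS:exist}
Well-posedness is treated separately in~\cite[Sect.~3.3]{RS}, by reference to~\cite{R21}. For completeness, we show that it follows from the same estimates. As in~\cite{R21}, we use here~\eqref{N} on~$\DA\times\DA$ (see Remark~\ref{R:reading}), so that Lemma~\ref{L:N} holds for~$u\in\DA$. It is understood that~$\clN$ is measurable in~$t$. Let~$S$, $\lambda$, and~$z_0$ be as in Theorem~\ref{T:main}.

\emph{Existence.} Project~\eqref{sys-z} and~$z_0$ orthogonally onto the span of the first~$k$ eigenvectors of~$A$. By~\eqref{sub}, the resulting ordinary differential equation satisfies the Carath\'eodory conditions, so it has a maximal solution~$z^k$. Since~$Az^k$ lies in the same span, Section~\ref{sS:proof} applies to~$z^k$ without change. Thus~$\norm{z^k}{V}\le\varrho R$, and~$z^k$ is global.

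Let~$I=(0,T)$ be bounded. Integration of~\eqref{diss} bounds~$z^k$ in~$L^2(I,\DA)$, and then~\eqref{sub} and the equation bound~$\dot z^k$ in~$L^2(I,H)$. A sequence with these two bounds is relatively compact in~$L^2(I,V)$, by the Aubin--Lions lemma~\cite[Ch.~III, Thm.~2.1]{Tem}. So, along a diagonal subsequence and on every such~$I$, we have weak convergence of~$(z^k,\dot z^k)$ to some~$(z,\dot z)$ in these spaces, and~$z^k\to z$ in~$L^2(I,V)$. The linear terms and the initial condition pass to the weak limit. Since the~$V$-norms are bounded and~$\delta_{1j}\ge1-\theta$, inequality~\eqref{N} gives
\[
\norm{\clN(t,y+z^k)-\clN(t,y+z)}{H}
\le C\bigl(1+\norm{y}{\DA}+|z^k|_{\DA}+\norm{z}{\DA}\bigr)^\theta\,|z^k-z|_V^{1-\theta},
\]
which tends to zero in~$L^2(I)$ by the H\"older inequality. Hence~$z$ solves~\eqref{sys-z} on~$[0,+\infty)$.

\emph{Uniqueness.} Let~$v=z_1-z_2$ be the difference of two solutions, and let~$u=y+z_2$. The computation~\eqref{energy} for~$v$, followed by Lemma~\ref{L:N} with~$\varepsilon=1$ and~$M=1+C_y+3\varrho R$, gives~$\ddt\norm{v}{V}^2\le(C+\norm{u}{\DA}^2)\norm{v}{V}^2$. The coefficient is locally integrable and~$v(0)=0$, so~$v=0$.

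%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Kuramoto--Sivashinsky model}\label{S:KS}
To write~\eqref{KS}--\eqref{KS-obs} as~\eqref{sys-y}--\eqref{sys-ye}, take~$H=L^2(\Omega)$, $V=W^{2,2}(\Omega)$, $\DA=W^{4,2}(\Omega)$, and
\[
A=\nu_2(1-\Delta)^2,\qquad\Arc=(\nu_1+2\nu_2)\Delta-\nu_2,\qquad\clN(v)=\tfrac{\nu_0}2|\nabla v|^2,\qquad\Inj_S=\clZ_S^*\Lambda,
\]
as in~\cite[Sect.~4]{RS}. Let~$\fkG$ consist of the functions with zero mean, so that~$P$ subtracts the mean.

\subsection{Satisfiability of Assumptions~\ref{A:A}--\ref{A:sens} and~\ref{A:inj}}
Assumptions~\ref{A:A}--\ref{A:rc} are clear from Fourier series. Assumption~\ref{A:y} is a hypothesis on~$\yr$, here as in~\cite{RS}. We have~$\clN(v)=\clN(Pv)$ and, since~$W^{1,2}(\Omega)\hookrightarrow L^4(\Omega)$,
\[
\norm{\clN(y_1)-\clN(y_2)}{H}\le\tfrac{\nu_0}2\norm{\nabla(y_1+y_2)}{L^4}\norm{\nabla(y_1-y_2)}{L^4}
\le C(\norm{y_1}{V}+\norm{y_2}{V})\norm{y_1-y_2}{V}
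\]
on~$\DA\times\DA$. This is Assumption~\ref{A:N}, with~$\theta=0$ and~$p=1$. For Assumption~\ref{A:sens}, let~$\widetilde\clW_S$ be spanned by~$S_\sigma$ smooth functions, the~$j$th of which equals~$1$ at~$x^{S,j}$ and vanishes at the other measurement points. Assumption~\ref{A:inj} holds because~$(A^{-1}\Inj_S\clZ_Sv,Av)_H=(\clZ_Sv)^\top\Lambda\clZ_Sv\ge\frac12|\clZ_Sv|^2$.

\subsection{Satisfiability of Assumption~\ref{A:beta}}
In~\cite{RS} this assumption is checked by rescaling a set of points that determines the cubic polynomials. It is enough that the points become dense.

\begin{lemma}\label{L:points}
There is~$c>0$, depending only on~$\Omega$ and~$\nu_2$, such that
\begin{equation}\label{points}
\norm{v}{V}^2\le c^2h_S\norm{v}{\DA}^2+2c\norm{v}{\DA}|\clZ_Sv|,\qquad v\in\DA.
\end{equation}
In particular, $\beta_S\ge(c^2h_S)^{-1}$.
\end{lemma}

\begin{proof}
For~$d\le3$ we have the Sobolev embedding~$V\hookrightarrow C^{0,1/2}(\Omega)$. Comparing~$v(x)$ with the value at a nearest sensor, we get~$\norm{v}{H}\le c(|\clZ_Sv|+h_S^{1/2}\norm{v}{V})$. Therefore
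\[
\norm{v}{V}^2=(Av,v)_H\le\norm{v}{\DA}\norm{v}{H}
\le c\norm{v}{\DA}|\clZ_Sv|+\tfrac12c^2h_S\norm{v}{\DA}^2+\tfrac12\norm{v}{V}^2.\qedhere
\]
\end{proof}

The~$S$th set of points in~\cite{RS} meets each box of a partition of~$\Omega$ into~$S^d$ rescaled copies of itself. Thus~$h_S\le C/S$ for those sets, and Assumption~\ref{A:beta} holds.

\subsection{Proof of the Main Result}
Let~$\xi$ be as in Theorem~\ref{T:main}; it does not depend on the sensors. By~\eqref{points},
\[
\xi\norm{v}{V}^2\le\bigl(c^2\xi h_S+\tfrac14\bigr)\norm{v}{\DA}^2+4c^2\xi^2|\clZ_Sv|^2.
\]
So~\eqref{coer} holds whenever~$h_S\le h_*\coloneqq(4c^2\xi)^{-1}$ and~$\lambda\ge\lambda_*\coloneqq4c^2\xi^2$. Sections~\ref{sS:proof} and~\ref{sS:exist} use the conditions on~$S$ and~$\lambda$ only through~\eqref{coer}, and the Main Result follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}\label{S:final}
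The growth of the required gain with~$S$ is raised as a practical concern in~\cite[Sect.~4.4.3]{RS}. The value of~$C_S^P$ given there for~$d=1$ leads to a threshold of order~$S^7$. The threshold~$4c^2\xi^2$ above shows that, for point measurements, no growth is needed.

The factor~$\varrho$ comes only from the term~$\varepsilon\norm{y}{\DA}^2$ in~\eqref{linear}. If all~$\zeta_{2j}$ vanish, as in Section~\ref{S:KS}, then~$\norm{u}{\DA}$ can be dropped from the definition of~$m$ and from~\eqref{sub}. With the constants chosen for, say, $\varrho=2$, the proof then gives~$\ddt\norm{z}{V}^2\le-2\mu\norm{z}{V}^2$, which is~\eqref{decay} with transient bound~$1$. Classes of systems with this property are also discussed in~\cite{R21}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section*{Appendix}
We show that the conclusion of~\cite[Thm.~3.1]{RS} can fail, whatever the thresholds, if~\eqref{N} is required only on~$\fkG\times\fkG$. The example plays no role in the proofs above.

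Let~$H=\ell^2$, with standard basis~$(e_k)_{k\ge1}$, and let~$Ae_k=16^ke_k$ and~$V=\mathrm D(A^{1/2})$. Take~$\Arc=0$, $f=0$, and~$\yr=0$. Let~$\clZ_S$ read the first~$S$ coordinates, let~$\widetilde\clW_S=\operatorname{span}\{e_1,\dots,e_S\}$, and let~$\Inj_S=\clZ_S^*$. Then~$\beta_S=16^{S+1}$. With the unit vector~$g\coloneqq\sum_k2^{-k/2}e_k\in H$, set
\[
\fkG\coloneqq\bbR A^{-1}g,\qquad\clN(v)\coloneqq-(Av,g)_H^2\,g.
\]
Here~$Pv=(Av,g)_HA^{-1}g$, so~$\clN(v)=\clN(Pv)$. The map~$\clN$ is continuous, with~$\norm{\clN(v)}{H}\le\norm{v}{\DA}^2$. For~$y_k=s_kA^{-1}g\in\fkG$,
\[
\norm{\clN(y_1)-\clN(y_2)}{H}=|s_1^2-s_2^2|\le|A^{-1}g|_V^{-2}\bigl(\norm{y_1}{V}+\norm{y_2}{V}\bigr)\norm{y_1-y_2}{V}.
\]
Thus all the assumptions of~\cite{RS} hold as printed. The error equation is
\[
\dot z+A_\lambda z=(Az,g)_H^2\,g,\qquad A_\lambda\coloneqq A+\lambda A^{-1}\clZ_S^*\clZ_S.
\]
The operator~$A_\lambda$ is diagonal, with entries~$16^k+16^{-k}\lambda$ for~$k\le S$ and~$16^k$ for~$k>S$. Put~$v\coloneqq A_\lambda^{-1}g\in\DA$ and~$\kappa\coloneqq(Av,g)_H\ge\sum_{k>S}2^{-k}=2^{-S}$. Then~$z\coloneqq\kappa^{-2}v$ is a nonzero equilibrium, since~$A_\lambda z=\kappa^{-2}g=(Az,g)_H^2\,g$. Moreover,
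\[
\limsup_{\lambda\to+\infty}\norm{z}{V}^2\le16^S\sum_{k>S}32^{-k}<2^{-S}.
\]
Hence, given~$R>0$, for every large~$S$ and then every large~$\lambda$ there is an error of norm at most~$R$ that does not decay.

\end{document}
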